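\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cT{\mathcal T}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\def\sJ{\mathfrak J}
\def\sK{\mathfrak K}

\title{Pseudo-arcs in the H\'enon family: zigzags with a single parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth one-parameter family of surface diffeomorphisms which unfolds a homoclinic tangency of a dissipative, non-resonant saddle. For a generic parameter in its Newhouse intervals, we prove that every chainable continuum embeds in every open subset of the closure of the unstable manifold. In particular, there are quadratic H\'enon maps whose attractor contains the pseudo-arc. Such embeddings were known for inverse limits of unimodal maps (Barge--Diamond), or after an unconstrained $C^r$-perturbation of the dynamics (Martensen).

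The proof renormalizes two consecutive folds to a quartic polynomial close to a cusp. This requires three independent conditions on the parameter. Two of them are met by applying the gap lemma in the parameter line, and the third one at a finer scale.
\end{abstract}

\maketitle
\tableofcontents

The attractors of dissipative plane diffeomorphisms are usually described by inverse limits of one-dimensional maps. A H\'enon map folds the plane once, so its natural model is unimodal. We will see that a H\'enon attractor can nevertheless contain the inverse limit of \emph{every} sequence of interval maps.

Such continua are limits of arcs which run along one another in zigzags. A small zigzag is the unfolding of a cubic tangency, and cubic tangencies between the invariant manifolds of a saddle have codimension two. We will produce zigzags of any size and position with only one parameter, by letting two Cantor sets of invariant manifolds replace the missing parameters. The main step is a renormalization of two folds (Theorem \ref{thmC}, \S\ref{secC}). It leads to Theorems \ref{thmA} (\S\ref{secA}) and \ref{thmB} (\S\ref{secB}).

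\section{Statement of Theorems \ref{thmA} and \ref{thmB} on unstable manifolds}

\subsection{Chainable continua}
A \emph{continuum} is a compact, connected metric space with more than one point. A continuous map is an \emph{$\epsilon$-map} if all its fibers have diameter less than $\epsilon$.

\begin{defi}[Chainable continuum]
A continuum is \emph{chainable} if, for every $\epsilon>0$, it admits an $\epsilon$-map onto $[0,1]$.
\end{defi}

These continua are exactly the inverse limits of sequences of continuous surjections of $[0,1]$. Among them is the \emph{pseudo-arc}, the only one which is hereditarily indecomposable \cite{Bi51}. It contains no arc.

\subsection{Newhouse intervals}\label{setting}
Let $(f_a)_a$ be a $C^\infty$-family of diffeomorphisms of a surface $M$, with $a$ in an open interval. We endow $M$ with a complete Riemannian metric. Let $p_a$ be a saddle fixed point depending continuously on $a$, with multipliers $|\lambda(a)|<1<|\mu(a)|$. Throughout the paper we assume that it is:
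\begin{itemize}
\item \emph{dissipative}: $|\lambda(a)\mu(a)|<1$ for every $a$;
\item \emph{non-resonant}: $\log|\lambda(a)|/\log|\mu(a)|$ is irrational for a dense set of parameters.
\end{itemize}
The unstable manifold $W^u(p_a)$ is the image of an injective immersion $W_a:\R\to M$ which depends smoothly on $a$ and satisfies $f_a\circ W_a(x)=W_a(\mu(a)x)$.

\begin{defi}[Newhouse intervals]
Let $\cT$ be the set of parameters at which $p_a$ has a quadratic homoclinic tangency which unfolds generically, that is, with non-zero speed. Let $\cN$ be the interior of the closure of $\cT$. The components of $\cN$ are the \emph{Newhouse intervals}.
\end{defi}

By a theorem of Newhouse, recalled in \S\ref{secNew}, every parameter of $\cT$ lies in the closure of $\cN$.

\subsection{Embedding continua into the closure of an unstable manifold}\label{secA}
Williams \cite{Wi67} described one-dimensional hyperbolic attractors as inverse limits of branched manifolds. Barge and Holte \cite{BH95} showed that some hyperbolic H\'enon attractors are inverse limits of quadratic maps. Barge \cite{Ba87} showed that such simple models can fail in the presence of homoclinic tangencies. At the Wang--Young parameters, Boro\'nski and \v Stimac \cite{BS21} gave a model based on a densely branching tree.

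Two results describe the subcontinua created by a tangency. Barge and Diamond \cite{BD99} proved that, at a same-sided quadratic tangency with non-resonant multipliers, the closure of the unstable manifold contains every inverse limit of unimodal maps. These continua all contain arcs; see \cite{BB99} for a study of them. Martensen \cite{Ma01} proved that a diffeomorphism with a homoclinic tangency has a $C^r$-perturbation for which this closure contains every chainable continuum. His perturbation is chosen among all $C^r$-diffeomorphisms, so his theorem does not apply inside a prescribed family. This leaves the following:

\begin{ques}
Can the attractor of a H\'enon map contain the pseudo-arc? Can it contain every chainable continuum?
\end{ques}

The answer is positive, and one parameter is enough.

\begin{theorem}[First main result]\label{thmA}
There is a residual subset $\cR$ of $\cN$ such that the following holds for every $a\in\cR$. For every chainable continuum $Z$ and every continuous $g:Z\to\R$, the map $W_a\circ g$ is a uniform limit of topological embeddings of $Z$ into $\overline{W^u(p_a)}$.

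In particular, every non-empty relatively open subset of $\overline{W^u(p_a)}$ contains a homeomorphic copy of every chainable continuum.
\end{theorem}

The last assertion is the case where $g$ is constant. Other choices of $g$ give copies of $Z$ which are Hausdorff-close to any given arc of $W^u(p_a)$.

\begin{coro}
For $a\in\cR$, no non-empty relatively open subset of $\overline{W^u(p_a)}$ embeds in an inverse limit of piecewise strictly monotone interval maps with at most two laps.
\end{coro}

\begin{proof}
It suffices to recall why every subcontinuum of such an inverse limit contains an arc. It is the inverse limit of its projections $I_n$, which are non-degenerate segments for $n$ large. The surjection $I_{n+1}\to I_n$ has at most two laps, so one lap is sent homeomorphically onto $I_n$. Pulling back along these laps gives a sequence of segments bonded by homeomorphisms, and its limit is an arc.
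\end{proof}

\subsection{Paths and arcs}\label{secB}
A \emph{path in $W^u(p_a)$} is a map $W_a\circ g$ with $g:[0,1]\to\R$ continuous. It is an \emph{arc} if $g$ is injective. Theorem \ref{thmA} will be deduced from the following.

\begin{theorem}[Second main result]\label{thmB}
There is a residual subset $\cR$ of $\cN$ such that, for every $a\in\cR$, every path in $W^u(p_a)$ is a uniform limit of arcs in $W^u(p_a)$.
\end{theorem}

Thus every way of moving back and forth along the unstable manifold is followed, with any precision, by some other part of this manifold.

\subsection{The H\'enon family}
Let $h_{a,b}(x,y)=(1-ax^2+y,\,bx)$. The \emph{attractor} of a trapping region $R$ is the set $\bigcap_{n\ge0}h_{a,b}^n(R)$.

\begin{coro}\label{coroH}
\begin{enumerate}[$(1)$]
\item For every small $b\ne0$, there is a residual subset of an interval of parameters $a$ for which $h_{a,b}$ has a trapping rectangle whose attractor contains every chainable continuum.
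\item For $b=0.3$, there are intervals of parameters $a$, accumulating on a value $a\approx1.3924$, in a residual subset of which the conclusions of Theorems \ref{thmA} and \ref{thmB} hold for a fixed point of $h_{a,b}$.
\end{enumerate}
\end{coro}

\begin{proof}
Fix $0<|b|<1$. At a fixed point we have $\lambda\mu=-b$ and
\[\lambda+\mu=1-b\mp\sqrt{(1-b)^2+4a}.\]
Hence a saddle fixed point is dissipative. It is also non-resonant, since $\mu$ is constant on no interval. It remains to find parameters in $\cT$. For $(2)$ this is done in \cite{AM06}; see also \cite{FG99}.

For $(1)$, let $Q_a(x)=1-ax^2$. Let $\bar x(a)>0$ be its positive fixed point, and let $\zeta(a)=\sqrt{(1+\bar x(a))/a}$, so that $Q_a^2(\zeta)=\bar x$. We have $\zeta'<0$, and $\zeta(a_1)=1$ at the real root $a_1\approx1.544$ of $a^3-2a^2+2a-2$.

Take $b=0$ and $a$ near $a_1$. The positive preimages of $0$ by the iterates of $Q_a$ converge to $\bar x$. So a neighborhood of the origin in $\{y=0\}$ is a diffeomorphic iterate of an arc of the local unstable manifold of $(\bar x,0)$. Near the origin, the parabola $y=ax^2+\zeta(a)-1$ is a transverse preimage of the local stable manifold. These two curves have a quadratic tangency at $a_1$, which unfolds generically. Both continue smoothly to small $b$, and so does the tangency. Finally, $[-0.8,1.05]\times[-0.01,0.01]$ is a trapping neighborhood of the fixed point for $(a,b)$ near $(a_1,0)$. Its attractor contains the closure of the unstable manifold.
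\end{proof}

\begin{rema}
We do not claim that $\cR$ has positive Lebesgue measure, nor that these attractors are transitive. A generic parameter of $\cN$ also has infinitely many sinks \cite{Ro83}.
\end{rema}

\section{Thickness, affine-like representations and strips}

After replacing $f_a$ by $f_a^2$, we assume that the multipliers are positive. With $\sigma:=1/\mu$, dissipativity reads
\[0<\lambda<\sigma<1.\]
We write $U\asymp V$ when $U/V$ lies between two positive constants.

\subsection{Thick sets}
\begin{defi}
A Cantor set $K\subset\R$ is \emph{$\tau$-thick} if any two distinct components $G,G'$ of $\R\setminus K$, not both unbounded, satisfy
\[\operatorname{dist}(G,G')\ge\tau\min(|G|,|G'|).\]
Two sets $K,K'$ are \emph{interlaced} if there are points $x_1<x_1'<x_2<x_2'$ with $x_1,x_2\in K$ and $x'_1,x'_2\in K'$.
\end{defi}

The first condition says that the Newhouse thickness of $K$ is at least $\tau$. The second one prevents either set from lying in a complementary component of the other.

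\begin{lemm}[Gap lemma {\cite{Ne79}, \cite[Ch.~4]{PT93}}]\label{gap}
If a $\tau$-thick set and a $\tau'$-thick set are interlaced and $\tau\tau'>1$, then they intersect.
\end{lemm}

We will apply it to sets of parameters, by means of the following lemma.

\begin{lemm}\label{parathick}
Let $I$ be a segment and let $(\varphi_j)_{j\in\sJ}$ be a continuous family of functions $I\to\R$ indexed by a Cantor set. Assume that each $\varphi_j$ has a zero $a(j)$ and has its difference quotients in $[1,1+\nu]$. Assume also that, for every $a\in I$, the map $j\mapsto\varphi_j(a)$ is injective and has a $\tau$-thick image. Then $\cA=\{a(j):j\in\sJ\}$ is $\tau/(1+\nu+\tau\nu)$-thick.
\end{lemm}

\begin{proof}
The map $j\mapsto a(j)$ is continuous and injective, so $\cA$ is a Cantor set. Let $G$ and $G'$ be complementary components, not both unbounded, with $G$ on the left. Let $[a',a'+d]$ be the segment between them. Put $\Theta(a(j))=-\varphi_j(a')$. The graphs of the $\varphi_j$ are disjoint, so $\Theta$ is an increasing homeomorphism from $\cA$ onto a $\tau$-thick set. Moreover $\Theta(a')=0$, and $\Theta(a)/(a-a')\in[1,1+\nu]$ for $a\neq a'$.

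Hence the components corresponding to $G$ and $G'$ have lengths at least $|G|$ and $|G'|-\nu d$. Their distance is at most $(1+\nu)d$. Therefore
\[(1+\nu)d\ge\tau\big(\min(|G|,|G'|)-\nu d\big).\qedhere\]
\end{proof}

\subsection{The linear chart and homoclinic derivatives}\label{secchart}
Near a parameter where $\log\lambda/\log\mu$ is irrational, the saddle has a linearizing chart which is jointly $C^5$ in the point and the parameter \cite{St58,Ta71}. After rescaling this chart and extending it by the dynamics, we may assume that it is defined on $[-3,3]^2$ and sends $(x,0)$ to $W_a(x)$. In it,
\[f_a(x,y)=(\mu x,\lambda y)\qquad\text{whenever }|\mu x|\le3.\]
Until the end of Section \ref{sec3}, the parameter lies in a subinterval of $\cN$ on which such a chart exists. We identify $[-3,3]^2$ with its image.

Let $P=(x,0)$ be a transverse homoclinic point, and choose $n$ so that $f_a^n(P)=(0,y)$ with $|y|<1/2$. Let $\kappa(P)\neq0$ be the $x$-derivative at $P$ of the first coordinate of $f_a^n$. Modulo $\log\mu$, the number $\log|\kappa(P)|$ does not depend on $n$.

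\begin{defi}
A parameter segment $I$ is \emph{$\eta$-full} if there are finitely many transverse homoclinic points $P_i(a)$, persisting on $I$, with the following property. For every $a\in I$, every real number is at distance less than $\eta$ from
\[\textstyle\bigcup_i\big(\log|\kappa(P_i(a))|+\Z\log\mu(a)\big).\]
\end{defi}

\begin{lemm}\label{full}
For every $\eta>0$, every parameter interval contains an $\eta$-full segment with non-empty interior.
\end{lemm}

\begin{proof}
The interval contains a parameter $a_*\in\cT$ in its interior. On one side of $a_*$, the tangency gives a transverse homoclinic point $P(a)$. The derivative $\kappa(P(a))$ is continuous and tends to $0$ as $a\to a_*$. So, given an open arc of $\R/\Z$, the class of $\log|\kappa(P(a))|/\log\mu(a)$ lies in this arc on some open subinterval. As $\cT$ is dense in this subinterval, we can repeat the argument there. We do so for each arc of a fine finite cover of $\R/\Z$.
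\end{proof}

\subsection{Newhouse's horseshoes}\label{secNew}
A \emph{horseshoe} is a transitive, locally maximal hyperbolic Cantor set. Its stable (resp.\ unstable) thickness is the local thickness of the trace of its local stable (resp.\ unstable) lamination on a transversal. We use the theorem of Newhouse in the form in which it is proved.

\begin{theo}[{\cite{Ne79,Ro83}, \cite[Ch.~6]{PT93}; see also \cite{BDS16}}]\label{Newhouse}
Every neighborhood of a parameter of $\cT$ contains an open interval with the following properties. The set $\cT$ is dense in it. For every $a$ in it, $f_a$ has two horseshoes, homoclinically related to $p_a$, such that the stable thickness of the first times the unstable thickness of the second is greater than $1$.
\end{theo}

We also use the following classical facts; see \cite[Ch.~4 and App.~1]{PT93} for the first two.
\begin{itemize}
\item The holonomies of the laminations of a horseshoe extend to $C^1$-maps which depend continuously on the dynamics.
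\item The thickness of the trace of a Markov piece of these laminations depends continuously on the dynamics.
\item Finitely many homoclinically related horseshoes and saddles lie in a common horseshoe.
\end{itemize}

Fix $a_0\in\cT$ in an interval given by Theorem \ref{Newhouse}. For $a$ in a small segment $I$ centered at $a_0$, let $\Lambda_a$ be the continuation of a horseshoe which contains $p_a$ and the two horseshoes above. Every compact arc in an unstable leaf of $\Lambda_a$ is a uniform limit of arcs in $W^u(p_a)$.

\subsection{Affine-like representations}
Cover $\Lambda_a$ by the disjoint, slightly enlarged boxes of a fine Markov partition. Endow them with adapted charts, in which the unstable direction is nearly horizontal and the stable one nearly vertical. For the box of $p_a$ we take the linear chart. The points which follow a given admissible word during $n$ iterates form a vertical strip. On this strip,
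\[f_a^n(x_0,y_0)=(x_n,y_n)\iff x_0=A(x_n,y_0,a)\ \text{ and }\ y_n=B(x_n,y_0,a).\]
The pair $(A,B)$ is called the affine-like representation, or Shilnikov cross map. The following bounds are due to Palis and Yoccoz \cite{PY09} in class $C^2$, and to Berger \cite[\S2.4]{Be18} for higher derivatives.

\begin{prop}\label{distortion}
There is a constant $C$, independent of the word, such that
\[\|(A,B)\|_{C^4}\le C,\qquad \big|D_{x,y}\log|\partial_xA|\big|\le C,\qquad\big|\partial_a\log|\partial_xA|\big|\le Cn.\]
The $C^4$-norm is taken in all three variables. The last two bounds also hold for $\partial_yB$.
\end{prop}

Thus the width $w$ of the strip is comparable to $|\partial_xA|$ at any point. It is exponentially small in $n$, and it changes by a bounded factor when a letter is added.

\begin{fact}\label{slopes}
Take two graphs crossing the last box and tangent to the vertical cone. Their preimages in the strip are graphs at $C^1$-distance $O(w)$.
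\end{fact}

\begin{proof}
Each preimage has the form $x_0=A(x_n(y_0),y_0,a)$, where $x_n(\cdot)$ has bounded derivative. Its slope is $\partial_yA+O(w)$. Moreover $|\partial_x\partial_yA|\le C|\partial_xA|=O(w)$.
\end{proof}

A local stable manifold is a uniform limit of graphs of functions $A(x_n,\cdot,\cdot)$. By Proposition \ref{distortion}, it is the graph of a $C^3$-function $s(y,a)$ which depends continuously on the leaf in the $C^3$-topology. Two distinct leaves $s,s'$ in the same box are everywhere at a distance comparable to the width of the thinnest strip containing both. So Fact \ref{slopes} gives
\begin{equation}\label{lip}
|\partial_y(s-s')|\le C|s-s'|.
\end{equation}

We now return to the linear chart.

\begin{defi}
A \emph{vertical graph} is a family of curves $x=s(y,a)$, with $|y|\le2$ and $a\in I$. A \emph{horizontal graph} is a family of curves $y=u(x,a)$, with $|x|\le 2$ and $a\in I$. A graph is \emph{$\epsilon$-flat} if its $C^3$-norm in both variables is less than $\epsilon$.
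\end{defi}

\begin{prop}\label{lamination}
If $I$ is small enough, there are $\tau^s,\tau^u$ with $\tau^s\tau^u>1$ such that the following holds. For every $\epsilon>0$, there is a continuous family $(s_k)_{k\in\sK}$ of pairwise disjoint, $\epsilon$-flat vertical graphs, indexed by a Cantor set, such that:
\begin{enumerate}[$(i)$]
\item a common iterate of $f_a$ sends them into local stable manifolds of $\Lambda_a$;
\item $\{s_k(0,a):k\in\sK\}$ is $\tau^s$-thick for every $a\in I$;
\item $|\partial_y(s_k-s_{k'})|\le\epsilon|s_k-s_{k'}|$ for all $k,k'$.
\end{enumerate}
There is also a family $(u_j)_{j\in\sJ}$ of horizontal graphs in $W^u(\Lambda_a)$ with the symmetric properties and thickness $\tau^u$.
\end{prop}

\begin{proof}
The $x$-axis meets transversally the stable lamination of the first horseshoe of Theorem \ref{Newhouse}. Take $\tau$ slightly smaller than its stable thickness at $a_0$. By the facts recalled in \S\ref{secNew}, a small piece of this lamination consists of curves $x=\tilde s_k(y,a)$, with $y$ small, whose trace on the axis is $\tau$-thick for all $a$ in a small segment $I$. These curves satisfy \eqref{lip} for some constant.

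Their $n$-th preimages are $s_k(y,a)=\sigma^n\tilde s_k(\lambda^ny,a)$. They have the same thickness, they tend to $0$ in the $C^3$-topology, and they satisfy \eqref{lip} with a constant $O(\lambda^n)$. We take $n$ large. The family $(u_j)$ is obtained in the same way from $f_a^{-1}$.
\end{proof}

\subsection{Strips}
\begin{defi}\label{defstrip}
A \emph{$\rho$-strip along $s_k$}, with constants $(C,r)$, consists of an integer $n$ and functions $A,B$ on $[-r,r]\times[-2,2]\times I$ of $C^4$-norm at most $C$. They must satisfy $|B|\le1$,
\[f_a^n(A(x,y,a),y)=(x,B(x,y,a)),\]
and
\begin{gather}
\tag{$S_1$}|A-s_k|+|\partial_y(A-s_k)|\le C\rho,\qquad \rho/C\le|\partial_xA|\le C\rho,\\
\tag{$S_2$}\big|D_{x,y}\log|\partial_xA|\big|\le C,\qquad\big|\partial_a\log|\partial_xA|\big|\le C|\log\rho|.
\end{gather}
\end{defi}

\begin{prop}\label{strip}
\begin{enumerate}[$(1)$]
\item For every $k\in\sK$ and every small $\rho$, there is a $\rho$-strip along $s_k$, with constants independent of $k$ and $\rho$.
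\item Assume that $I$ is $\eta$-full. Given moreover $\bar y\in[-2,2]$, $\bar a\in I$ and $h\in\R$, the strip can be chosen so that
\[\operatorname{dist}\big(\log|\partial_xA(0,\bar y,\bar a)|,\ h+\Z\log\mu(\bar a)\big)<2\eta.\]
Its constants are independent of $k,\rho,\bar y,\bar a$ and $h$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)$ Send $s_k$ into a local stable manifold by the iterate of Proposition \ref{lamination}.$(i)$. Follow the itinerary of this leaf until the width of the strip becomes smaller than $\rho$. This takes $O(|\log\rho|)$ steps. Then append a word of bounded length which ends at the box of $p_a$. In the chart of the first box, Proposition \ref{distortion} and Fact \ref{slopes} give all the required bounds.

We come back to the linear chart by a fixed family of diffeomorphisms, and write the curves $\{x_n=\text{constant}\}$ as graphs again. This changes $C^1$-distances by bounded factors. It multiplies $\partial_xA$ by a function which is $C^1$-bounded and bounded away from $0$. So only the constants change.

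$(2)$ Let $(A,B)$ be given by $(1)$, and let $P_i$ be one of the homoclinic points which make $I$ $\eta$-full. As $\kappa(P_i)\neq0$, the iterate used to define $\kappa(P_i)$ has an affine-like representation $(A_i,B_i)$ near $P_i$. It satisfies $\partial_xA_i(0,0,a)=1/\kappa(P_i(a))$.

Prolong the strip by $q$ linear iterates followed by this map. The new functions are
\[\tilde A(x,y,a)=A(\chi,y,a),\qquad\tilde B(x,y,a)=B_i\big(x,\lambda^qB(\chi,y,a),a\big),\]
where $\chi=\chi(x,y,a)$ is the solution of
\[\chi=\sigma^qA_i\big(x,\lambda^qB(\chi,y,a),a\big).\]
For $q$ large, this equation is a contraction. As $q\to\infty$, we have at $x=0$
\[\chi=O(\sigma^q),\qquad \partial_x\chi=\sigma^q\kappa(P_i)^{-1}(1+o(1)).\]
By $(S_2)$, it follows that
\[\log|\partial_x\tilde A(0,y,a)|=\log|\partial_xA(0,y,a)|-\log|\kappa(P_i)|-q\log\mu+o(1),\]
uniformly in $k,\rho,y,a$. Fix $q$ so that the error is less than $\eta$. Then $\chi$ is $C^4$-bounded, and $\partial_x\chi$ is bounded away from $0$ for small $x$. Hence $(\tilde A,\tilde B)$ is a $\rho$-strip with uniform constants. It remains to choose $i$ by $\eta$-fullness.
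\end{proof}

\section{Renormalization Theorem \ref{thmC}}\label{sec3}

\subsection{Tangencies between flat graphs}
As $a_0\in\cT$, there are $x^*,y^*\in(-1,1)$ and an iterate $T_a=f_a^N$ such that $T_{a_0}(x^*,0)=(0,y^*)$ is a point of tangency. Write $T_a=(X,Y)$ near $(x^*,0)$. At $(x^*,0,a_0)$ we have
\[X=\partial_xX=0,\qquad\partial_x^2X\neq0,\qquad\partial_yX\neq0,\qquad V:=\partial_aX\ne0.\]
For a horizontal graph $u$ and a vertical graph $s$, put
\[D_{u,s}(x,a)=X(x,u(x,a),a)-s\big(Y(x,u(x,a),a),a\big).\]

Let $\nu>0$. We choose a small segment $E$ centered at $x^*$, then we shrink $I$ around $a_0$, and then we take $\epsilon$ small. For all $\epsilon$-flat graphs $u,s$, the second derivative of $D_{u,s}(\cdot,a)$ on $E$ is then bounded away from $0$. This function has a unique critical point $x_c(u,s,a)$, which is interior to $E$. Let $\Delta(u,s,a)$ be the critical value. It vanishes exactly when $T_a(u)$ is tangent to $s$ at a point coming from $E$. We may also assume that
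\begin{equation}\label{speed}
\partial_a\Delta/V\in[1-\nu,1+\nu],
\end{equation}
and that $\Delta(u,s,\cdot)$ has a zero $\alpha(u,s)$ in the middle half of $I$.

Let $(s_k)$ and $(u_j)$ be given by Proposition \ref{lamination} for this $\epsilon$. Fix $\tau_1<\tau^u$ and $\tau_2<\tau^s$ with $\tau_1\tau_2>1$.

\begin{fact}\label{values}
If $E$, $I$ and $\epsilon$ are small enough, the following holds for all $\epsilon$-flat $u,s$ and all $a\in I$. The maps $j\mapsto\Delta(u_j,s,a)$ and $k\mapsto\Delta(u,s_k,a)$ are injective. Their images are respectively $\tau_1$-thick and $\tau_2$-thick. Moreover, at a fixed parameter $a$,
\begin{align*}
\|u_j-u_{j'}\|_{C^1}+|x_c(u_j,s,a)-x_c(u_{j'},s,a)|&\le C\,|\Delta(u_j,s,a)-\Delta(u_{j'},s,a)|,\\
|x_c(u,s_k,a)-x_c(u,s_{k'},a)|&\le C\,|\Delta(u,s_k,a)-\Delta(u,s_{k'},a)|.
\end{align*}
\end{fact}

\begin{proof}
By Proposition \ref{lamination}.$(iii)$, the ratio $(u_j-u_{j'})(x,a)/(u_j-u_{j'})(0,a)$ lies in $[e^{-2\epsilon},e^{2\epsilon}]$. By the mean value theorem, the quotient
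\[\frac{D_{u_j,s}(x,a)-D_{u_{j'},s}(x,a)}{(u_j-u_{j'})(0,a)}\]
is therefore as close as we wish to $\partial_yX(x^*,0,a_0)$, uniformly on $E$. The critical value is always the minimum on $E$, or always the maximum. So the same estimate holds with $\Delta$ in place of $D$. This gives injectivity, thickness and the bound on $\|u_j-u_{j'}\|_{C^1}$.

The critical points are uniformly non-degenerate, so they differ by $O(\|u_j-u_{j'}\|_{C^1})$. The argument for $(s_k)$ is the same, with a quotient close to $-1$.
\end{proof}

The number $\nu$ is chosen first, so small that
\begin{equation}\label{nu}
\frac{1+2\nu}{1-2\nu}\le 1+5\nu\qquad\text{and}\qquad\prod_{i=1,2}\frac{\tau_i}{1+5\nu+5\nu\tau_i}>1.
\end{equation}

\subsection{Two folds}\label{twofolds}
Choose leaves $u_{j_0}$ and $s_{k_0}$ which are accumulated on both sides in their families. Both sets $\{\alpha(u_j,s_{k_0})\}_j$ and $\{\alpha(u_{j_0},s_k)\}_k$ accumulate on $\alpha(u_{j_0},s_{k_0})$ from the right. Hence they are interlaced.

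Take a $\rho_0$-strip along $s_{k_0}$. Applying Proposition \ref{strip}.$(1)$ to $f_a^{-1}$, take also a $\rho_0$-strip along $u_{j_0}$. For small $|e|$, they give vertical graphs $S^e$ and horizontal graphs $U^e$, and two integers $n_1,n_2$, such that
\[f_a^{n_1}(S^e)\subset\{e\}\times[-1,1],\qquad f_a^{-n_2}(U^e)\subset[-1,1]\times\{e\}.\]
These graphs are $C^4$-bounded, and they tend uniformly to $s_{k_0}$ and $u_{j_0}$ as $\rho_0\to0$. So they converge in the $C^3$-topology. We fix $\rho_0$ so small that they are $\epsilon$-flat and that the sets
\[\cA_1=\{\alpha_1(j):=\alpha(u_j,S^0)\}_{j\in\sJ},\qquad\cA_2=\{\alpha_2(k):=\alpha(U^0,s_k)\}_{k\in\sK}\]
are interlaced. From now on, constants may depend on these choices. Put
\[\Delta_1(j,e,a)=\Delta(u_j,S^e,a),\qquad\Delta_2(k,e,a)=\Delta(U^e,s_k,a).\]
These functions are uniformly $C^1$ in $(e,a)$.

\subsubsection*{The first fold}
Let $x_c=x_c(u_j,S^e,a)$, and assume that $\Delta_1(j,e,a)=0$. Then the image of $u_j$ by $f_a^{n_1}\circ T_a$ has a quadratic tangency with the line $\{x=e\}$:
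\begin{equation}\label{fold1}
f_a^{n_1}\circ T_a\big(x_c+\xi,u_j(x_c+\xi,a)\big)=\big(e+q_1\xi^2+O(\xi^3),\ y_1+r_1\xi+O(\xi^2)\big).
\end{equation}
The coefficient $q_1=\partial_x^2D_{u_j,S^e}/(2\partial_eS^e)$ has a constant sign. Also $r_1\ne0$, because the curve is immersed.

\subsubsection*{The second fold}
Let $\Psi_{k,a}=(X-s_k(Y,a))\circ f_a^{n_2}$, and assume that $\Delta_2(k,e,a)=0$. The restriction of $\Psi_{k,a}$ to the line $\{y=e\}$ is a reparametrization of $D_{U^e,s_k}(\cdot,a)$. Let $x_2\in[-1,1]$ be its critical point. Then
\begin{equation}\label{fold2}
\Psi_{k,a}(x_2+\zeta,e+\upsilon)=q_2\zeta^2+r_2\upsilon+O(|\zeta|^3+|\zeta\upsilon|+\upsilon^2).
\end{equation}
Here $q_2\ne0$. Also $r_2\neq0$, because $\Psi_{k,a}$ is a submersion.

\medskip
The coefficients $y_1,q_1,r_1$ are continuous in $(j,e,a)$, and $x_2,q_2,r_2$ are continuous in $(k,e,a)$. By compactness, $|q_i|\asymp|r_i|\asymp1$ and the remainders are uniform.

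At $e=0$, we regard the coefficients as functions on $\cA_1$ and $\cA_2$, by means of the homeomorphisms $\alpha_1$ and $\alpha_2$. In this way we define
\[\hat y=y_1,\quad c_1=(r_1^2/q_1)^{1/3}\quad\text{on }\cA_1,\qquad\qquad\hat x=x_2,\quad c_2=|r_2/q_2|^{2/3}\quad\text{on }\cA_2.\]

\begin{fact}\label{hat}
The functions $\hat x$ and $\hat y$ are Lipschitz.
\end{fact}

\begin{proof}
For any $(j,e,a)$, take the point of $S^e$ whose ordinate is $Y(x_c,u_j(x_c,a),a)$. Let $y_1(j,e,a)$ be the ordinate of its image by $f_a^{n_1}$. This extends the definition of $y_1$, and the extension is uniformly Lipschitz in $(e,a)$.

Let $a=\alpha_1(j)$ and $a'=\alpha_1(j')$. By Fact \ref{values} and \eqref{speed},
\[|y_1(j,0,a)-y_1(j',0,a)|\le C|\Delta_1(j',0,a)|\le C'|a-a'|.\]
So $\hat y$ is Lipschitz. Likewise, $x_2(k,e,a)$ is the abscissa of $f_a^{-n_2}(x_c,U^e(x_c,a))$, with $x_c=x_c(U^e,s_k,a)$. The same argument applies to it.
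\end{proof}

We extend $\hat x$ and $\hat y$ to Lipschitz functions $I\to[-1,1]$. The functions $c_1$ and $c_2$ have constant signs, so we can extend them to non-vanishing continuous functions on $I$.

\subsection{Renormalization of the two folds}\label{secC}
\begin{defi}[Zigzag]
For $-1<t_1<t_2<1$, the \emph{zigzag} $z_{t_1,t_2}:[0,1]\to[-1,1]$ is the piecewise affine map with values $-1,t_2,t_1,1$ at $0,\frac13,\frac23,1$.
\end{defi}

For an integer $m$, let $\omega=(\lambda/\sigma)^{m/3}$. It is exponentially small, by dissipativity. We use the three scales
\[\ell=\sigma^m\omega,\qquad\delta=\sigma^m\omega^2,\qquad\rho=\sigma^{2m}\omega^3=(\lambda\sigma)^m.\]
They satisfy
\begin{equation}\label{scales}
\mu^m\ell^2=\delta,\qquad\lambda^m\ell=\delta^2,\qquad\mu^m\rho=\lambda^m=\omega\delta,\qquad\delta^2=\omega\rho,\qquad m\rho=o(\delta).
\end{equation}

\begin{theorem}\label{thmC}
Let $z$ be a zigzag. For every large $m$, there exist an index $k\in\sK$, a parameter $a_m\in I$ bounded away from $\partial I$, numbers $\bar y_m\in[-\frac32,\frac32]$ and $H_m>0$, and two affine functions $d_m^\pm$ with the following properties. The scales are evaluated at $a_m$.
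\begin{enumerate}[$(1)$]
\item $H_m\asymp\delta^2$, $\ d^\pm_m(a_m)=O(\rho)$ and $|\partial_ad^\pm_m|\asymp1$.
\item Fix $R>0$. For each sign, and each $a$ with $|a-a_m|\le R\rho$, there is an arc $\gamma=(\gamma_1,\gamma_2)$ in an unstable leaf of $\Lambda_a$, parametrized by $[0,1]$, such that
\[\gamma_1-s_k(\gamma_2,a)=d^\pm_m(a)\pm H_m\cdot(z+o(1)),\qquad\gamma_2=\bar y_m+O(\delta).\]
These estimates hold as $m\to\infty$, uniformly in $a$ and on $[0,1]$.
\end{enumerate}
\end{theorem}

\begin{rema}
Gonchenko, Shilnikov and Turaev \cite{GST93} discovered that two quadratic tangencies combine into a cubic one in two-parameter families. Kiriki and Soma \cite{KS13} applied this to the two-parameter H\'enon family. The multi-renormalization of \cite{Be18} rescales a cycle of folds to a composition of H\'enon-like maps, with one parameter for each fold. Below we rescale two folds along a single curve, at the scale where the Jacobian contributes a linear term. Both folds are tuned by the same parameter, through the choice of the leaves $u_j$ and $s_k$.
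\end{rema}

\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{Step 1: the model.} Let $z=z_{t_1,t_2}$ and $P_\beta(v)=v^4-6\beta v^2+8v$. We have $P_1'(v)=4(v-1)^2(v+2)$. For $\beta$ slightly greater than $1$, the polynomial $P_\beta$ has exactly two critical points $v_1<v_2$ in $[0,2]$. The height $h_\beta=P_\beta(v_1)-P_\beta(v_2)$ is positive and tends to $0$ as $\beta\to1$. On the other hand, $P_\beta(v_2)-P_\beta(0)$ and $P_\beta(2)-P_\beta(v_1)$ tend to $3$ and $5$. Put
\[Z_\beta^+=t_1+\frac{t_2-t_1}{h_\beta}\big(P_\beta-P_\beta(v_2)\big),\qquad Z_\beta^-=t_1+t_2-Z_\beta^+.\]
Both functions have the critical values $t_1,t_2$ on $[0,2]$. There is $\beta_0>1$ such that, for $\beta\in(1,\beta_0)$, each of them is less than $-1$ at one end of $[0,2]$ and greater than $1$ at the other. So each of them becomes equal to $z$ after composition with a homeomorphism from $[0,1]$ onto a subsegment of $[0,2]$.

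Let $c_*=\frac34c_1c_2$. Choose a smooth function $c$ on $I$ such that $c/c_*$ takes its values in $(1,\beta_0)$.

\medskip
\emph{Step 2: selection of the parameter.} Define on $I$
\[e_1(a)=\sigma(a)^m\big(\hat x(a)-c(a)\delta(a)\big),\qquad e_2(a)=\lambda(a)^m\,\hat y(a).\]
By Fact \ref{hat}, the uniform norms and the Lipschitz constants of $e_1$ and $e_2$ tend to $0$ as $m\to\infty$. Consider the two equations
\begin{equation}\label{system}
\Delta_1(j,e_1(a),a)=0,\qquad\Delta_2(k,e_2(a),a)=0.
\end{equation}
The first does not involve $k$, and the second does not involve $j$. Let $\cA_1^m$ be the set of parameters which solve the first for some $j$. Let $\cA_2^m$ be the set of those which solve the second for some $k$.

For $m$ large, both left-hand sides have their difference quotients in $V\cdot[1-2\nu,1+2\nu]$, by \eqref{speed}. Their zeros tend uniformly to $\alpha_1(j)$ and $\alpha_2(k)$. Hence $\cA_1^m$ and $\cA_2^m$ are interlaced. By Fact \ref{values}, Lemma \ref{parathick} and \eqref{nu}, they are thick with a product of constants greater than $1$. By Lemma \ref{gap}, the system \eqref{system} has a solution $(j,k,a_m)$.

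From now on, $\lambda,\mu$, the scales, $c,e_1,e_2$ and the coefficients of \eqref{fold1} and \eqref{fold2} are evaluated at this solution. We have
\[a_m-\alpha_1(j)=O(e_1)=O(\sigma^m),\qquad a_m-\alpha_2(k)=O(e_2)=O(\lambda^m).\]
By Fact \ref{hat} and its proof,
\begin{equation}\label{offset}
y_1=\hat y(a_m)+O(\sigma^m),\qquad x_2=\hat x(a_m)+O(\lambda^m).
\end{equation}
By uniform continuity,
\begin{equation}\label{cstar}
\tfrac34(r_1^2/q_1)^{1/3}|r_2/q_2|^{2/3}=c_*(a_m)+o(1).
\end{equation}

\medskip
\emph{Step 3: rescaling.} Let $|a-a_m|\le R\rho$, and keep $x_c=x_c(u_j,S^{e_1},a_m)$. For $w$ in a fixed bounded interval, put
\[\Gamma(w)=f_a^{m+n_1}\circ T_a\big(x_c+\ell w,\,u_j(x_c+\ell w,a)\big)=:(x_2+\zeta,\ e_2+\upsilon).\]
Passing from $a_m$ to $a$ changes the curve \eqref{fold1} by $O(\rho)$. It multiplies $\mu^m$ and $\lambda^m$ by factors $1+O(m\rho)$. The last $m$ iterates take place in the linear chart, since $|\hat x|\le1$. Hence
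\begin{align*}
x_2+\zeta&=\hat x(a_m)-c\delta+\mu^m\ell^2\big(q_1w^2+O(\ell)\big)+O(\mu^m\rho+m\rho),\\
e_2+\upsilon&=\lambda^my_1+\lambda^m\ell\big(r_1w+O(\ell)\big)+O(\lambda^m m\rho).
\end{align*}
By \eqref{scales} and \eqref{offset}, this gives
\begin{equation}\label{zeta}
\zeta=\delta\big(q_1w^2-c+o(1)\big),\qquad\upsilon=\upsilon_0+\delta^2\big(r_1w+o(1)\big),
\end{equation}
where $\upsilon_0:=\lambda^m(y_1-\hat y(a_m))=O(\rho)$ depends neither on $w$ nor on $a$.

Let $V_m$ be the derivative of $a\mapsto\Psi_{k,a}(x_2,e_2)$ at $a_m$. As $x_2$ is a critical point, $V_m=\partial_a\Delta_2(k,e_2,a_m)$. So $|V_m|\asymp1$ by \eqref{speed}. We expand $\Psi_{k,a}$ as in \eqref{fold2}, now in the three variables. Since $\zeta=O(\delta)$, $\upsilon=O(\rho)$ and $a-a_m=O(\rho)$, we get
\[\Psi_{k,a}(\Gamma(w))=V_m(a-a_m)+q_2\zeta^2+r_2\upsilon+O(\delta^3+\delta\rho+\rho^2).\]
The remainder is $o(\delta^2)$. By \eqref{zeta},
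\begin{equation}\label{quartic}
\Psi_{k,a}(\Gamma(w))=V_m(a-a_m)+r_2\upsilon_0+\delta^2\big(q_2(q_1w^2-c)^2+r_1r_2w+o(1)\big).
\end{equation}

\medskip
\emph{Step 4: the shape of the quartic.} Let $\theta$ be the real cube root of $r_1r_2/(8q_2q_1^2)$, so that $|\theta|\asymp1$. With $w=\theta v$, we have
\[q_2(q_1w^2-c)^2+r_1r_2w=q_2c^2+q_2q_1^2\theta^4P_\beta(v),\qquad\beta=\frac c{3q_1\theta^2}.\]
The number $3q_1\theta^2$ is the left-hand side of \eqref{cstar}. Thus, for $m$ large, $\beta$ lies in a fixed compact subset of $(1,\beta_0)$. In particular $h_\beta\asymp1$. Put
\[H_m=\delta^2\,|q_2|\,q_1^2\,\theta^4\,\frac{h_\beta}{t_2-t_1}\asymp\delta^2.\]
Up to additive constants of size $O(\delta^2)$, the function $\delta^2q_2q_1^2\theta^4P_\beta$ is equal both to $\operatorname{sign}(q_2)H_mZ_\beta^+$ and to $-\operatorname{sign}(q_2)H_mZ_\beta^-$. We use the expression which has the required sign.

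Let $\gamma(v)=T_a\circ f_a^{n_2}(\Gamma(\theta v))$, reparametrized by $[0,1]$ as in Step 1. It is an iterate of an arc of $u_j$. By the definition of $\Psi_{k,a}$, the left-hand side of \eqref{quartic} equals $\gamma_1-s_k(\gamma_2,a)$. This gives the first estimate of $(2)$, with
\[d_m^\pm(a)=V_m(a-a_m)+r_2\upsilon_0+O(\delta^2),\]
where the last term is a constant. So $(1)$ holds. Finally, let $\bar y_m$ be the ordinate of $T_{a_m}\circ f_{a_m}^{n_2}(x_2,e_2)$, which is close to $y^*$. The second estimate of $(2)$ follows from \eqref{zeta}.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

\subsection{Zigzags of prescribed size and position}
Given a zigzag $z$ and $\varepsilon>0$, let $\mathcal O(z,\varepsilon)$ be the set of $a\in\cN$ for which some arc in $W^u(p_a)$ is at uniform distance less than $\varepsilon$ from $W_a\circ z$.

\begin{prop}\label{dense}
The set $\mathcal O(z,\varepsilon)$ is open and dense in $\cN$.
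\end{prop}

\begin{proof}
It is open because $W_a$ depends continuously on $a$.

Take an interval in $\cN$. By non-resonance, it contains a segment on which the chart of \S\ref{secchart} exists. Let $\eta>0$ be small in terms of $\varepsilon$ and this chart. We pass to an $\eta$-full subsegment by Lemma \ref{full}, and we apply Theorem \ref{Newhouse} in its interior. We obtain the setting of Section \ref{sec3}, with $I$ $\eta$-full. We apply Theorem \ref{thmC} to $z$, with $m$ large.

\medskip
\emph{Size.} By Proposition \ref{strip}.$(2)$, there are a $\rho$-strip $(n,A,B)$ along $s_k$ and an integer $l$ such that, with $L:=\partial_xA(0,\bar y_m,a_m)$,
\begin{equation}\label{size}
\vartheta:=\mu(a_m)^l\,H_m/|L|\in[e^{-2\eta},e^{2\eta}].
\end{equation}
The constants of the strip do not depend on $m$. Since $H_m/|L|\asymp\delta^2/\rho=\omega$, we have $l\to+\infty$ and $l=O(m)$. In Theorem \ref{thmC} we choose the sign $\pm$ to be that of $L$.

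\medskip
\emph{Position.} By $(S_1)$, the continuous function $a\mapsto A(0,\bar y_m,a)-s_k(\bar y_m,a)$ is $O(\rho)$ on $I$. By Theorem \ref{thmC}.$(1)$ and the intermediate value theorem, there is a parameter $a$ with
\[d_m^\pm(a)=A(0,\bar y_m,a)-s_k(\bar y_m,a),\qquad|a-a_m|\le R\rho,\]
where $R$ does not depend on $m$. Let $\gamma$ be the arc given by Theorem \ref{thmC}.$(2)$ at this parameter. By $(S_1)$ again, replacing $\bar y_m$ by $\gamma_2$ changes $A(0,\cdot,a)-s_k(\cdot,a)$ by $O(\rho\delta)=o(H_m)$. Therefore
\[\gamma_1-A(0,\gamma_2,a)=\pm H_m(z+o(1)).\]
As $|\partial_xA|\asymp\rho$, we can write $\gamma_1=A(x,\gamma_2,a)$ for a function $x=O(\omega)$ on $[0,1]$. By $(S_2)$, between $(0,\gamma_2,a)$ and $(x,\gamma_2,a)$ we have
\[\partial_xA=L\cdot\big(1+O(\omega+\delta+\rho|\log\rho|)\big).\]
Hence $x=(H_m/|L|)(z+o(1))$, and $f_a^n\circ\gamma=(x,B(x,\gamma_2,a))$ with $|B|\le1$.

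We apply $l$ more iterates, which take place in the linear chart. We have $\mu(a)^l=\mu(a_m)^l(1+O(m\rho))$. So \eqref{size} gives
\[f_a^{n+l}\circ\gamma=(\vartheta z,\,0)+o(1).\]
For $\eta$ small and $m$ large, this arc is $\varepsilon/2$-close to $(z,0)=W_a\circ z$. It lies in an unstable leaf of $\Lambda_a$, so it is a uniform limit of arcs in $W^u(p_a)$. Thus $a\in\mathcal O(z,\varepsilon)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB} (stated in \S\ref{secB})}
Let $\cR$ be the intersection of the sets $\mathcal O(z_{t_1,t_2},1/n)$, over all rational $-1<t_1<t_2<1$ and all $n\ge1$. By Proposition \ref{dense}, it is residual in $\cN$.

Fix $a\in\cR$. Let $\cP$ be the set of continuous $g:[0,1]\to\R$ such that $W_a\circ g$ is a uniform limit of arcs in $W^u(p_a)$. This set has the following properties:
\begin{itemize}
\item it is closed, and it contains the injective maps and all the zigzags;
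\item it is stable under precomposition by injective continuous maps $[0,1]\to[0,1]$;
\item it is stable under multiplication by $\mu$, as one sees by applying $f_a$.
\end{itemize}
Call \emph{$N$-map} a continuous map $[0,1]\to\R$ with three strictly monotone laps, whose two turning values lie strictly between its end values. Every $N$-map has the form $\mu^n z\circ\phi$, with $z$ a zigzag, $n\geq0$ and $\phi$ injective. So every $N$-map belongs to $\cP$.

\begin{fact}\label{compose}
If $g\in\cP$ and $\psi:[0,1]\to[0,1]$ is an $N$-map, then $g\circ\psi\in\cP$.
\end{fact}

\begin{proof}
Write $W_a\circ g=\lim W_a\circ g_n$ with $g_n$ injective. Each $g_n\circ\psi$ is an $N$-map, so it belongs to $\cP$. Moreover $W_a\circ g_n\circ\psi$ tends uniformly to $W_a\circ g\circ\psi$.
\end{proof}

Now let $g$ be piecewise strictly monotone, with finitely many laps. Assume that its turning values are distinct and lie strictly between $g(0)$ and $g(1)$. We show that $g\in\cP$, by induction on the number of laps. The case of one lap is clear.

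If $g$ has several laps, take one whose image is shortest. It is neither the first lap nor the last. Its two neighbors have strictly longer images, because the turning values are distinct. Let $J$ be the union of these three laps. Let $g_1$ be equal to $g$ outside $J$, and affine on $J$ with the same end values. Define $\psi=(g_1|J)^{-1}\circ g$ on $J$, and $\psi=\mathrm{id}$ elsewhere. Then $\psi$ is an $N$-map and $g=g_1\circ\psi$. The map $g_1$ satisfies the same assumptions as $g$ and has two laps fewer. Hence $g\in\cP$ by Fact \ref{compose}.

Every continuous map $[0,1]\to\R$ is a uniform limit of reparametrized restrictions of such maps. Indeed, it suffices to take a generic piecewise affine approximation and to add a long lap at each end. So $\cP$ contains every continuous map. \qed

\subsection{Proof of Theorem \ref{thmA} (stated in \S\ref{secA})}
We follow the classical category method for embeddings \cite[Ch.~V]{HW41}. Let $a\in\cR$ and let $Z$ be a chainable continuum. Let $\mathcal E$ be the closure of
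\[\{W_a\circ g:\ g\in C^0(Z,\R)\}\]
in $C^0(Z,M)$. It is a complete metric space, and its elements take their values in $\overline{W^u(p_a)}$. As $Z$ is compact, the $\varepsilon$-maps form an open subset of $\mathcal E$. Let us show that this subset is dense.

Let $g\in C^0(Z,\R)$ and $\eta>0$. Choose $\varepsilon'\le\varepsilon$ so that $g$ differs by less than $\eta$ at any two points at distance less than $\varepsilon'$. Let $\pi$ be an $\varepsilon'$-map from $Z$ onto $[0,1]$. By compactness, there is $n$ such that
\[|\pi(x)-\pi(x')|\le1/n\ \Longrightarrow\ d(x,x')<\varepsilon'.\]
Choose $x_i\in\pi^{-1}(i/n)$ for $0\le i\le n$. Let $h$ be the piecewise affine map with $h(i/n)=g(x_i)$. Then $|h\circ\pi-g|<\eta$.

By Theorem \ref{thmB}, there is an injective $h'$ such that $W_a\circ h'$ is $\eta$-close to $W_a\circ h$. The map $W_a\circ h'\circ\pi$ belongs to $\mathcal E$. It has the same fibers as $\pi$, so it is an $\varepsilon$-map. It tends to $W_a\circ g$ as $\eta\to0$. This proves the density.

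By Baire's theorem, the maps which are $1/n$-maps for every $n$ are dense in $\mathcal E$. They are injective, hence they are embeddings of $Z$ into $\overline{W^u(p_a)}$. \qed

\end{document}
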